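\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\foe}{f_{\mathrm{oe}}}
\newcommand{\fo}{f_o}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}

\title{The Sharp Bound on Odd-Even Induced Subgraphs\\ of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $G$, let $\fo(G)$ be the largest order of an induced subgraph with all degrees odd. Let $\foe(G)$ be the largest order that can be guaranteed when the degree parity of each vertex is prescribed arbitrarily. Scott proved that $\fo(G)\ge n/(2\chi(G))$ if $G$ has no isolated vertices, and conjectured that the factor $2$ is unnecessary. The conjecture fails for bipartite graphs, which raises the question of what the correct factor is.

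We answer this question for prescribed parities. Every bipartite graph without isolated vertices satisfies
\[
\fo(G)\ge\foe(G)\ge\lceil n/3\rceil ,
\]
and for every $n\ge2$ there is a connected bipartite graph with $\foe(G)=\lceil n/3\rceil$. It follows that $\foe(G)\ge 2n/(3\chi(G))$ for all graphs without isolated vertices, with the best possible constant. For $\fo$ on bipartite graphs, the previous lower bound was $65n/256$, and it is known that the coefficient cannot exceed $4/11$.

We also show that $\foe(G)$ is always at least one third of the $\F_2$-rank of the adjacency matrix of $G$, which is again sharp. The same argument proves Scott's conjecture for every non-bipartite graph whose adjacency matrix has no kernel vector of odd weight over $\F_2$.
\end{abstract}

\section{Introduction}

We consider finite simple graphs, and $n$ denotes the number of vertices. For a vertex $v$ and a set $S$ of vertices of a graph $G$, let $d_S(v,G)$, or just $d_S(v)$, be the number of neighbours of $v$ in $S$. Given a labelling $\ell:V(G)\to\F_2$, we call $S$ \emph{$\ell$-admissible} if $d_S(v)\equiv\ell(v)\pmod2$ whenever $v\in S$. The largest size of such a set is denoted by $h_\ell(G)$. Two parameters arise:
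\[
\fo(G):=h_{\1}(G)\qquad\text{and}\qquad \foe(G):=\min_{\ell}h_\ell(G),
\]
where $\1$ labels every vertex by $1$. The first is the largest order of an \emph{odd} induced subgraph. The second, which goes back to Gutin and Yeo \cite{GutinYeo}, is its \emph{odd-even} counterpart. Clearly $\foe(G)\le\fo(G)$.

Suppose that $\delta(G)\ge1$. Ferber and Krivelevich \cite{FK} established the first linear lower bound on $\fo(G)$, and Zeng \cite{Zeng} raised it to $n/5$. For $\foe(G)$, a linear bound is due to Ai et al.\ \cite{AiEtAl}. It was improved to $2n/21$ by Gutin, Hao and Zhou \cite{GHZ} and to $2n/11$ by Guo et al.\ \cite{GGHSZZ}. Much earlier, Scott \cite{Scott} had shown that $\fo(G)\ge n/(2\chi(G))$ and had proposed the following strengthening.

\begin{conjecture}[\cite{Scott}]\label{conj:Scott}
If $\delta(G)\ge1$, then $\fo(G)\ge n/\chi(G)$.
\end{conjecture}

Bipartite counterexamples were found by Wang and Wu \cite{WangWu} and by Ning \cite{Ning}. Recently Oh \cite[Theorem~5]{Oh} found a bipartite graph with $\delta(G)\ge1$, $n=11$ and $\fo(G)=4$. Guo et al.\ asked what should replace the conjecture.

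\begin{problem}[\cite{GGHSZZ}]\label{prob:tk}
Find the least $t_k\ge1$ such that $\fo(G)\ge n/(t_kk)$ whenever $\chi(G)=k$ and $\delta(G)\ge1$.
\end{problem}

They proved that $\fo(G)\ge 65n/256$ for bipartite graphs, that is, $t_2\le128/65$. This was the first improvement on Scott's bound $n/4$. Our main result gives a much larger coefficient, and it solves the bipartite extremal problem exactly when the parities are arbitrary.

\begin{theorem}\label{thm:main}
Every bipartite graph $G$ with $\delta(G)\ge1$ satisfies $\foe(G)\ge\lceil n/3\rceil$. For every $n\ge2$, equality holds for some connected bipartite graph on $n$ vertices.
\end{theorem}

Together with Oh's graph, Theorem~\ref{thm:main} confines $t_2$ to the interval $[11/8,\,3/2]$. It also shows that the correct factor in the odd-even form of Scott's bound is exactly $3/2$ (Corollary~\ref{cor:chi}).

The proof compares three admissible sets. Say that a vertex $v$ is good for a set $S$ if $d_S(v)\equiv\ell(v)\pmod2$, and bad otherwise. By the completion lemma of \cite{GGHSZZ}, recalled in Section~\ref{sec:good}, the good vertices in either part of a bipartite graph give an admissible set at least as large as their number. This accounts for two of the sets. The new ingredient is a set that pays for the \emph{bad} vertices: in Section~\ref{sec:surplus} we show that some admissible set has at least as many members as there are bad vertices for it. The sizes of the three sets then add up to at least $n$. The details, and the extremal graphs, are in Section~\ref{sec:main}.

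Guo et al.\ also bounded $\fo(G)$ for bipartite graphs in terms of binary rank. In Section~\ref{sec:rank} we obtain a sharp bound of this kind for all graphs: $\foe(G)\ge\frac13\rank A$, where $A$ is the adjacency matrix over $\F_2$. The proof shows that a non-bipartite counterexample to Conjecture~\ref{conj:Scott} must have a vector of odd weight in $\ker A$.

We do not determine $t_2$ exactly, and we do not settle Conjecture~\ref{conj:Scott} for $\chi(G)=3$. These questions are discussed in Section~\ref{sec:open}.

\section{Good and Bad Vertices}\label{sec:good}

Matrices and vectors are over $\F_2$, and $\1_S$ is the characteristic vector of a set $S$. Fix a graph $G$ with adjacency matrix $A$ and a labelling $\ell$, which we regard as a vector. For $S\subseteq V(G)$, let
\[
B(S):=\{v\in V(G): d_S(v)\not\equiv\ell(v)\pmod2\}=\supp(A\1_S+\ell).
\]
The vertices of $B(S)$ are \emph{bad for $S$}, and all others are \emph{good for $S$}. These terms apply to every vertex of $G$, whether or not it lies in $S$. Thus $S$ is $\ell$-admissible if and only if $S\cap B(S)=\emptyset$. We put
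\[
\tau_\ell(G):=\min_{S\subseteq V(G)}|B(S)|.
\]
This is the Hamming distance from $\ell$ to the column space of $A$.

We need two results of Guo et al. The first is their one-sided completion lemma. As Theorem~\ref{thm:main} depends on it, we include a proof.

\begin{lemma}[{\cite[Lemma~3]{GGHSZZ}}]\label{lem:completion}
Let $G$ be bipartite with parts $X$ and $Y$. For every labelling $\ell$ and every $S\subseteq V(G)$,
\[
h_\ell(G)\ge|X\setminus B(S)|\qquad\text{and}\qquad h_\ell(G)\ge|Y\setminus B(S)|.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. Let $Q=X\setminus B(S)$. Every vertex of $Q$ is good for $S\cap Y$, so we may choose an inclusion-minimal set $T\subseteq Y$ for which every vertex of $Q$ is good. The columns of the submatrix $A[Q,T]$ are linearly independent, since a nonempty set of columns with zero sum could be removed from $T$. Hence $A[Q_0,T]$ is invertible for some $Q_0\subseteq Q$ with $|Q_0|=|T|$. (If $T=\emptyset$, take $Q_0=\emptyset$.)

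By invertibility, there is a set $Q_1\subseteq Q_0$ such that every vertex of $T$ is good for $R:=(Q\setminus Q_0)\cup Q_1$. As $R$ and $T$ are independent sets, $R\cup T$ is $\ell$-admissible. It has at least $|Q|-|Q_0|+|T|=|Q|$ vertices.
\end{proof}

The second result holds in every graph and builds on Zeng's odd-cut method \cite{Zeng}. It is used only in Section~\ref{sec:rank}.

\begin{lemma}[{\cite[Corollary~6]{GGHSZZ}}]\label{lem:half}
Let $G$ be a graph with a labelling $\ell$, and let $S,Q\subseteq V(G)$ be disjoint. If every vertex of $Q$ is good for $S$, then $h_\ell(G)\ge|Q|/2$.
\end{lemma}

\section{Admissible Sets That Outnumber Their Bad Vertices}\label{sec:surplus}

Throughout this section, $G$ is bipartite with parts $X$ and $Y$. We call the pair $(G,\ell)$ \emph{proper} if every isolated vertex of $G$ has label $0$. Define
\[
s(G,\ell):=\max\bigl\{|S|-|B(S)| : S\text{ is $\ell$-admissible}\bigr\}.
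\]
The maximum exists because the empty set is admissible.

\begin{theorem}\label{thm:surplus}
If $G$ is bipartite and $(G,\ell)$ is proper, then $s(G,\ell)\ge0$.
\end{theorem}

The proof is by induction. The advantage of working with $s$ is that a vertex which is guaranteed to be good can be discarded at no cost, even if we cannot tell whether it ends up in $S$. Pivoting on an edge discards two vertices in this way. It can destroy properness only if $G$ has a \emph{mixed pair}, by which we mean two vertices with the same neighbourhood and different labels. Exactly one vertex of a mixed pair is bad for any given set, and we shall see that this loss can always be paid for locally.

When a second pair $(G',\ell')$ is under discussion, $B'(S')$ denotes the set of vertices of $G'$ that are bad for $S'$ with respect to $G'$ and $\ell'$.

\subsection{Pivoting on an edge}

The graph $G'$ below is obtained by the classical pivot operation (see, for example, Bouchet \cite{Bouchet}); in matrix terms it is a Schur complement. Local complementation and Schur complements have also been applied to odd subgraphs by Ai, Guo, Gutin and Zhou \cite{AGGZ}.

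\begin{lemma}\label{lem:pivot}
Suppose that $(G,\ell)$ is proper, $G$ has an edge, and there is no mixed pair. Then there is a proper pair $(G',\ell')$, with $G'$ bipartite and of order $n-2$, such that $s(G,\ell)\ge s(G',\ell')$.
\end{lemma}

\begin{proof}
Let $M\in\F_2^{X\times Y}$ be the bipartite adjacency matrix of $G$, and fix an edge $pq$ with $p\in X$ and $q\in Y$. Put $X'=X\setminus\{p\}$ and $Y'=Y\setminus\{q\}$. For $x\in X'$ and $y\in Y'$, define
\begin{equation}\label{eq:pivot}
M'_{xy}=M_{xy}+M_{xq}M_{py},\qquad
\ell'(x)=\ell(x)+M_{xq}\,\ell(p),\qquad
\ell'(y)=\ell(y)+M_{py}\,\ell(q).
\end{equation}
Let $G'$ be the bipartite graph with parts $X',Y'$ and bipartite adjacency matrix $M'$.

We first check that $(G',\ell')$ is proper. Let $x\in X'$ be isolated in $G'$, so that $M_{xy}=M_{xq}M_{py}$ for all $y\in Y'$. If $M_{xq}=0$, then $x$ is isolated in $G$, and $\ell'(x)=\ell(x)=0$. If $M_{xq}=1$, then $N_G(x)=N_G(p)$. Since $x,p$ is not a mixed pair, $\ell'(x)=\ell(x)+\ell(p)=0$. The same argument applies to isolated vertices in $Y'$.

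Now let $S'$ be an $\ell'$-admissible set of $G'$ attaining $s(G',\ell')$. Extend it to a set $S\subseteq V(G)$ as follows: add $q$ if and only if $d_{S'}(p,G)\not\equiv\ell(p)$, and add $p$ if and only if $d_{S'}(q,G)\not\equiv\ell(q)$. Both $p$ and $q$ are then good for $S$. For $x\in X'$ we have, in $\F_2$,
\begin{align*}
d_S(x,G)+\ell(x)
&=\sum_{y\in S'\cap Y'}M_{xy}+M_{xq}\Bigl(\ell(p)+\sum_{y\in S'\cap Y'}M_{py}\Bigr)+\ell(x)\\
&=d_{S'}(x,G')+\ell'(x),
\end{align*}
by \eqref{eq:pivot}. The symmetric identity holds for the vertices of $Y'$. Therefore $B(S)=B'(S')$. This set is disjoint from $S'\cup\{p,q\}$, so $S$ is $\ell$-admissible, and
\[
s(G,\ell)\ge|S|-|B(S)|\ge|S'|-|B'(S')|=s(G',\ell').\qedhere
\]
\end{proof}

\subsection{Removing a mixed pair}

\begin{lemma}\label{lem:mixed}
Suppose that $(G,\ell)$ is proper and has a mixed pair. Then there is a proper pair $(G',\ell')$, with $G'$ bipartite and of order at most $n-2$, such that $s(G,\ell)\ge s(G',\ell')$.
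\end{lemma}

\begin{proof}
Let $u,u'$ be a mixed pair with common neighbourhood $N$. One of the two vertices has label $1$, so $N\ne\emptyset$. Hence they lie in the same part, say $X$. Let
\[
L=\{y\in Y:N_G(y)=\{u,u'\}\},\qquad L_i=\{y\in L:\ell(y)=i\}\quad(i=0,1).
\]
Set $\varepsilon=1$ if $|L_1|\ge|L_0|$, and $\varepsilon=0$ otherwise. In both cases
\begin{equation}\label{eq:eps}
|L_\varepsilon|+\varepsilon\ \ge\ |L_{1-\varepsilon}|+1 .
\end{equation}
Let $G'=G-(L\cup\{u,u'\})$. Define $\ell'(v)=\ell(v)+\varepsilon$ for $v\in N\setminus L$, and $\ell'(v)=\ell(v)$ for the other vertices of $G'$.

The only vertices of $G'$ that have lost a neighbour or changed their label are those of $N\setminus L$. Each of them has a neighbour in $X\setminus\{u,u'\}$, by the definition of $L$, and so is not isolated in $G'$. Thus $(G',\ell')$ is proper.

Let $S'$ be an $\ell'$-admissible set of $G'$ attaining $s(G',\ell')$. Exactly one of $u,u'$ is good for $S'\cup L_\varepsilon$ in $G$, and we choose the notation so that it is $u$. Put
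\[
S=\begin{cases}
S'\cup L_0 &\text{if }\varepsilon=0,\\
S'\cup L_1\cup\{u\} &\text{if }\varepsilon=1.
\end{cases}
\]
We determine $B(S)$. As $u$ and $u'$ are nonadjacent, $u$ is good and $u'$ is bad for $S$. A vertex of $L$ has exactly $\varepsilon$ neighbours in $S$, so it is good if and only if it lies in $L_\varepsilon$. For a vertex $v$ of $G'$, the difference $d_S(v,G)-d_{S'}(v,G')$ is $\varepsilon$ if $v\in N$ and $0$ otherwise, which matches the change in its label. Hence
\[
B(S)=B'(S')\cup L_{1-\varepsilon}\cup\{u'\}.
\]
This set is disjoint from $S$, so $S$ is $\ell$-admissible. By \eqref{eq:eps},
\[
|S|-|B(S)|=s(G',\ell')+|L_\varepsilon|+\varepsilon-|L_{1-\varepsilon}|-1\ \ge\ s(G',\ell').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
We use induction on $n$, allowing $n=0$. If $G$ has no edges, then all labels are $0$ and $B(\emptyset)=\emptyset$, so $s(G,\ell)\ge0$. Otherwise Lemma~\ref{lem:pivot} or Lemma~\ref{lem:mixed} applies and gives a smaller proper pair with $s(G,\ell)\ge s(G',\ell')\ge0$.
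\end{proof}

In particular, $h_\ell(G)\ge\tau_\ell(G)$ for every proper bipartite pair. So a labelling that is far from the column space of $A$, which is the worst case for Lemma~\ref{lem:completion}, itself forces a large admissible set.

\section{The Sharp Bipartite Bound}\label{sec:main}

\subsection{Proof of the main result}

\begin{proposition}\label{prop:lower}
Let $G$ be a bipartite graph with $\delta(G)\ge1$. Then $h_\ell(G)\ge n/3$ for every labelling $\ell$.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be the parts of $G$. The pair $(G,\ell)$ is proper, so Theorem~\ref{thm:surplus} gives an $\ell$-admissible set $S$ with $|S|\ge|B(S)|$. Together with Lemma~\ref{lem:completion}, this yields
\[
h_\ell(G)\ge|B(S)|,\qquad h_\ell(G)\ge|X\setminus B(S)|,\qquad h_\ell(G)\ge|Y\setminus B(S)|.
\]
The three right-hand sides add up to $n$.
\end{proof}

The next construction shows that the bound is attained at every order. Theorem~\ref{thm:main} follows from the two propositions.

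\begin{proposition}\label{prop:upper}
For every $n\ge2$ there is a connected bipartite graph $G$ of order $n$ with $\foe(G)\le\lceil n/3\rceil$.
\end{proposition}

\begin{proof}
Let $k=\lceil n/3\rceil$, and let $H$ be any connected bipartite graph on $k$ vertices. Replace each vertex $v$ of $H$ by three vertices $v^0,v^1,v^*$. Join $v^*$ to $v^0$ and $v^1$, and for each edge $vw$ of $H$ add all four edges $v^iw^j$ with $i,j\in\{0,1\}$. The resulting graph $G_H$ is connected and bipartite. Let $\ell(v^1)=1$ and $\ell(v^0)=\ell(v^*)=0$ for all $v$.

An $\ell$-admissible set cannot contain both $v^0$ and $v^1$, since they form a mixed pair. If it contains exactly one of them, then it cannot contain $v^*$, whose degree would be $1$. So it has at most one vertex in each triple, and $h_\ell(G_H)\le k$.

This settles the case $n=3k$. Otherwise fix a vertex $v$ of $H$. If $n=3k-1$, delete $v^1$. If $n=3k-2$, in which case $k\ge2$, delete $v^1$ and $v^*$. The graph remains connected, and deleting vertices does not increase $h_\ell$.
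\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{lem:completion}, \ref{lem:pivot} and~\ref{lem:mixed} are constructive. Starting from the empty set in the edgeless graph and undoing the reductions, we obtain a set $S$ with $|S|\ge|B(S)|$. Hence an $\ell$-admissible set of size at least $n/3$ can be found in polynomial time.
\end{remark}

\subsection{The factor in Scott's bound}

\begin{corollary}\label{cor:t2}
$11/8\le t_2\le3/2$.
\end{corollary}

\begin{proof}
The upper bound follows from $\fo(G)\ge\foe(G)\ge n/3$. The lower bound is given by Oh's graph, since $4=11/(2\cdot\frac{11}{8})$.
\end{proof}

\begin{corollary}\label{cor:chi}
Every graph $G$ with $\delta(G)\ge1$ satisfies
\[
\foe(G)\ge\frac{n}{\frac32\chi(G)},
\]
and $3/2$ cannot be replaced by a smaller constant.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the case $\chi(G)=2$ and the sharpness. If $\chi(G)\ge4$, the bound follows from $\foe(G)\ge2n/11$ \cite{GGHSZZ}.

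Suppose that $\chi(G)=3$. By a result of Scott \cite{Scott}, $G$ has an induced bipartite subgraph without isolated vertices on at least $2n/3$ vertices. Here is a short argument. Let $V_1,V_2,V_3$ be the colour classes, and let $U$ be the set of vertices whose neighbours all lie in a single class. For $\{i,j,l\}=\{1,2,3\}$, let $G_l$ be the subgraph induced by $V_i\cup V_j\cup(U\cap V_l)$. It is bipartite, because each vertex of $U\cap V_l$ can be added to whichever of $V_i,V_j$ contains none of its neighbours.

A vertex of $V_i\setminus U$ is a non-isolated vertex of both $G_j$ and $G_l$. A vertex of $V_i\cap U$ with its neighbours in $V_j$ is a non-isolated vertex of both $G_i$ and $G_l$. So one of the three subgraphs has at least $2n/3$ non-isolated vertices. Applying Theorem~\ref{thm:main} to the subgraph that they induce, we get $\foe(G)\ge2n/9$.
\end{proof}

\section{A Rank Bound for All Graphs}\label{sec:rank}

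Without bipartiteness, the good vertices can still be accounted for, although this now takes all three admissible sets.

\begin{theorem}\label{thm:rank}
Let $G$ be a graph with adjacency matrix $A$. For every labelling $\ell$,
\[
h_\ell(G)\ \ge\ \frac{n-\tau_\ell(G)}{3}\ \ge\ \frac{\rank A}{3}.
\]
In particular, $\foe(G)\ge\frac13\rank A$.
\end{theorem}

\begin{proof}
Choose $S_0$ with $|B(S_0)|=\tau_\ell(G)$, and put $W=B(S_0)$ and $U=V(G)\setminus W$.

We claim that the rows of $A$ indexed by $U$ span its row space. Suppose that the row of some $w\in W$ is not in their span. Then there is a vector $z$ with $(Az)_w=1$ and $(Az)_u=0$ for all $u\in U$. This gives $B(S_0\mathbin{\triangle}\supp z)\subseteq W\setminus\{w\}$, contrary to the choice of $S_0$. The claim follows, and it shows that $n-\tau_\ell(G)=|U|\ge\rank A$.

Since $A$ is symmetric, the columns indexed by $U$ span the column space. Hence $A\1_S=A\1_{S_0}$ for some $S\subseteq U$. Then $B(S)=W$, so $S$ is $\ell$-admissible and $h_\ell(G)\ge|S|$. Every vertex of $U\setminus S$ is good for $S$, so $2h_\ell(G)\ge|U\setminus S|$ by Lemma~\ref{lem:half}. Adding the two inequalities, we obtain $3h_\ell(G)\ge|U|$.
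\end{proof}

\begin{remark}
Both inequalities are tight for $\overline{C_7}$ with $\ell=\1$. Indeed, $\fo(\overline{C_7})=2$ \cite{Caro}. The adjacency matrix is the circulant with polynomial $x^2+x^3+x^4+x^5=x^2(1+x)^3$. The greatest common divisor of this polynomial and $x^7+1$ over $\F_2$ is $1+x$, so the rank is $6$.
\end{remark}

\begin{corollary}\label{cor:Scott}
If $\ker A$ contains no vector of odd weight, then $\fo(G)\ge n/3$. In particular, Conjecture~\ref{conj:Scott} holds for every such graph with $\chi(G)\ge3$.
\end{corollary}

\begin{proof}
The hypothesis says that $\1\in(\ker A)^\perp$. As $A$ is symmetric, $(\ker A)^\perp$ is its column space. Thus $\tau_{\1}(G)=0$, and Theorem~\ref{thm:rank} applies.
\end{proof}

For example, the corollary covers all graphs with an odd number of perfect matchings, since that number is congruent to $\det A$ modulo $2$.

\section{Open Problems}\label{sec:open}

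Theorem~\ref{thm:main} settles the bipartite problem for $\foe$. For $\fo$, the best coefficient lies between $1/3$ and $4/11$. The extremal labellings of Proposition~\ref{prop:upper} rely on mixed pairs, which do not exist when $\ell=\1$, so the lower bound may not be tight.

\begin{problem}
Is $t_2=11/8$?
\end{problem}

Conjecture~\ref{conj:Scott} remains open for $3$-chromatic graphs. If true, it is tight for $K_{2,2,2}$. The proof of Theorem~\ref{thm:main} does not carry over directly, because Theorem~\ref{thm:surplus} fails for non-bipartite graphs.

To see this, take the $15$ nonzero vectors of $\F_2^4$, join $u$ and $v$ when $\langle u,v\rangle=1$ for a fixed nondegenerate alternating form, and let $\ell=\1$. For a set $S$ with sum $\sigma$ we have $d_S(v)\equiv\langle v,\sigma\rangle$. If $S$ is nonempty and admissible, then $\sigma\ne0$, so there are $8$ good and $7$ bad vertices. The $8$ good vertices sum to $0$, so $S$ is a proper subset of them. Also, $|S|$ is even by the handshake lemma. Hence $|S|\le6<|B(S)|$.

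Nevertheless, Theorems~\ref{thm:main} and~\ref{thm:rank} lead to the same coefficient by different routes, which suggests the following question.

\begin{problem}
Does every connected graph $G\ne\overline{C_7}$ on $n\ge2$ vertices satisfy $\foe(G)\ge n/3$?
\end{problem}

By Proposition~\ref{prop:upper}, this bound would be best possible for every $n$. Since $\chi(\overline{C_7})=4$, a positive answer would imply Conjecture~\ref{conj:Scott} for all non-bipartite graphs.

\end{document}
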